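\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\bpf}{\noindent{\bf Proof:\ \ }}
\newcommand{\epf}{\mbox{}\hfill $\Box$\medskip}

\begin{document}

\title{Spreading, transition and vanishing in a competition model with a two-phase free boundary in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.}
We determine the long-time dynamics of the Mimura--Yamada--Yotsutani model, in which two logistic populations are separated by an interface obeying a two-phase Stefan condition. The dimension is any $N\ge2$, the invader starts in a bounded region, and no symmetry or smoothness of the initial data is assumed. An explicit invasion index $\cR$ is defined. If $\cR\le1$, the invader disappears in finite time. If $\cR>1$, it disappears, or spreads, or converges to a translate of a unique radial steady state, and the last case occurs for at most one member of an ordered family of data. When spreading happens, the weak solution becomes classical in finite time, its interface is
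$|x|=c_*t-k_N\log t+s(x/|x|)+o(1)$
with a Lipschitz function $s$, and the two densities converge uniformly to the correspondingly shifted travelling wave. A formula for $k_N$ is given.
\end{quote}

\section{Introduction}

When two species compete strongly, they occupy separate territories, and an invasion proceeds by the displacement of their common border. Mimura, Yamada and Yotsutani \cite{MYY} modelled this in 1985 by two reaction-diffusion equations on adjacent intervals, with a border that moves according to the difference of the population pressures. Hilhorst et al. \cite{HIMN} obtained the multidimensional problem as a singular limit of a competition-diffusion system, and El-Hachem et al. \cite{EMS} used the model for a tumour invading healthy tissue. The basic questions are whether a localized invader succeeds and, if so, how its territory grows.

The answers known to us are one-dimensional or numerical. Travelling waves were constructed by Chang and Chen \cite{CC} and by Yang and Lou \cite{YL}, and Yang \cite{Y} studied the asymptotic behaviour in one dimension. Simpson et al. \cite{SRMT} examined numerically the survival of a population surrounded by its competitor, and the stability of the interface. They found marked differences from the model with one population.

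For that one-phase model, introduced by Du and Lin \cite{DL}, much more is known. Du and Lou \cite{DLou} classified the dynamics on the line. Du, Matano and Wang \cite{DMW} proved that in $\R^N$ a spreading free boundary becomes smooth and stays near a sphere. Du, Matsuzawa and Zhou \cite{DMZ} found the logarithmic delay of radial fronts, and sharp asymptotics and eventual convexity are the subject of the recent preprint \cite{Pre}. For bistable equations without a free boundary, the front location was studied by Uchiyama \cite{U} and Roussier \cite{R}, and an energy approach to thresholds was developed by Muratov and Zhong \cite{MZ}.

The second phase removes the main tools of the one-phase theory. The territory need not expand, so the problem cannot be reduced to an obstacle problem. The weak formulation is degenerate, and a Lipschitz interface need not regularize at once \cite{ACS1}. Flat two-phase interfaces are known to be regular for the heat equation \cite{ACS2}. With source terms, the one-phase problem was treated in \cite{FFGJ}, and the linearized two-phase problem in \cite{FGJ}.

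In this paper we classify all solutions with a localized invader in $\R^N$, $N\geq2$. Reflection in hyperplanes shows that the solution is almost radially decreasing. Combined with an energy bound, this confines a non-spreading solution to a bounded region, and it makes a spreading solution asymptotically one-dimensional. In both cases the interface becomes flat at small scales, and an improvement of flatness shows that the solution becomes classical. The main results are the trichotomy (Theorem \ref{tri}), the sharp threshold (Theorem \ref{sharp}) and the description of the spreading front (Theorem \ref{spread}).

\section{Model formulation}

Let $u$ and $v$ be the densities of the invader and the resident. The invader occupies a region $\Omega(t)\subset\R^N$, $N\ge2$, whose boundary $\Gamma(t)$ has outward normal velocity $V$. The model reads
\begin{equation}\label{model}
\left\{\begin{array}{ll}
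u_t=d_1\Delta u+r_1u(1-u/K_1), & x\in\Omega(t),\\
v_t=d_2\Delta v+r_2v(1-v/K_2), & x\in\R^N\setminus\overline{\Omega(t)},\\
u=v=0,\quad V=\mu_1|\nabla u|-\mu_2|\nabla v|, & x\in\Gamma(t),
\end{array}\right.
\end{equation}
where $d_i,r_i,K_i,\mu_i$ are arbitrary positive constants.

Since territories may merge, split or disappear, we use the usual weak formulation. Put $z=\mu_1u-\mu_2v$, $A=\mu_1K_1$, $B=\mu_2K_2$ and
$$
f(z)=\frac{r_1}{d_1}z\Big(1-\frac zA\Big)\ \ (z\ge0),\qquad
f(z)=\frac{r_2}{d_2}z\Big(1+\frac zB\Big)\ \ (z\le0).
$$
The enthalpy is $w=S(z)+\chi$. Here $S(z)=z^+/d_1-z^-/d_2$, and $\chi\in[0,1]$ equals $1$ where $z>0$ and $0$ where $z<0$. Then \eqref{model} becomes
\begin{equation}\label{eq}
w_t=\Delta z+f(z),\qquad z=\beta(w):=d_1(w-1)^+-d_2w^- .
\end{equation}
Throughout the paper the initial datum satisfies, for some $\rho>0$,
\begin{equation}\label{data}
w_0\in L^\infty(\R^N),\qquad w_0\ge-B/d_2,\qquad w_0=-B/d_2\ \text{ outside }B_\rho .
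\end{equation}
Here $B_\rho$ is the ball of radius $\rho$ about the origin. Thus the resident does not exceed its carrying capacity, and is undisturbed outside $B_\rho$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Existence, uniqueness and comparison}

\begin{defi}
A bounded function $w$, weakly-$*$ continuous in $t$, is admissible if $z=\beta(w)$ is continuous after the initial time and $\nabla z\in L^2_{loc}$. It is an upper solution if $w_t\ge\Delta z+f(z)$ in distributions, a lower solution if the reverse inequality holds, and a solution if both hold.
\end{defi}

We use the same names for $z$. Suppose that $z$ is smooth on each side of a smooth interface $\{z=0\}$, across which it changes sign. Then the singular part of $w_t-\Delta z$ has density $V-|\nabla z^+|+|\nabla z^-|$ on the interface. So $z$ is an upper solution if this density is nonnegative and the differential inequality holds in each phase. Note also that $z\le\bar z$ implies $w\le\bar w$ a.e.\ whenever one of the two zero sets is null.

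\begin{lem}[Comparison principle]\label{comp}
Let $O$ be a ball, a half-space or $\R^N$. Let $w,\bar w$ be admissible and satisfy
$(w-\bar w)_t-\Delta(z-\bar z)\le C|z-\bar z|$ in $O\times(t_0,t_1)$.
If $w\le\bar w$ at $t_0$ and $z\le\bar z$ on $\partial O\times(t_0,t_1)$, then $w\le\bar w$. In particular, this applies to a lower and an upper solution.
\end{lem}
\bpf
This is the classical duality argument \cite{F,ACP}. Write $m=w-\bar w$, $z-\bar z=am$ and $C|z-\bar z|=qam$, with $a\ge0$ and $q$ bounded. Take smooth, uniformly bounded $a_n>0$ and $q_n$ such that $(a-a_n)/\sqrt{a_n}\to0$ and $q_n\to q$ in $L^2_{loc}$. Test the inequality with the solution $\psi\geq0$ of $\psi_t+a_n(\Delta\psi+q_n\psi)=0$ in $O\cap B_R$ that has zero lateral values and given nonnegative final data in $C_c^\infty(O)$. Since $\sqrt{a_n}\Delta\psi$ is bounded in $L^2$, the interior error vanishes as $n\to\infty$. The contribution of $\partial B_R$ is exponentially small in $R$.
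\epf

Let $D_\tau g=(g(\cdot,t+\tau)-g(\cdot,t))/\tau$, and define
$$W(z)=-\int_{-B}^zf,\qquad E(t)=\int_{\R^N}\Big(\frac12|\nabla z|^2+W(z)\Big)dx .$$

\begin{thm}\label{exist}
Problem \eqref{eq}, \eqref{data} has a unique global solution, and the following hold.
\begin{itemize}
\item[\rm(i)] $z$ is bounded, $0\le z+B\le Ce^{Ct-|x|}$, and $\limsup_{t\to\infty}\sup_xz\le A$.
\item[\rm(ii)] For $t\ge t_0>0$, $z$ has a modulus of continuity depending only on $t_0$, $\|w_0\|_\infty$ and the parameters. Hence translates of uniformly bounded solutions converge along subsequences to solutions, locally uniformly for $z$ and weakly-$*$ for $w$.
\item[\rm(iii)] For a.e.\ $t_0>0$ and all $t_1>t_0$,
\begin{equation}\label{energy}
E(t_1)+\limsup_{\tau\downarrow0}\int_{t_0}^{t_1}\!\!\int D_\tau w\,D_\tau z\le E(t_0)<\infty ,
\end{equation}
and the second term is at least $c\int_{t_0}^{t_1}\!\int z_t^2$.
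\end{itemize}
\end{thm}
\bpf
Existence by regularization of $\beta$ is classical \cite{F}, and uniqueness follows from Lemma \ref{comp}. The modulus in (ii) is given by the continuity theorem for bounded solutions of the two-phase Stefan problem with a bounded source \cite{CE,DiB}.

For (i), compare with solutions independent of $x$, and with the following upper solution. Let $\xi=x\cdot\omega-Kt-\xi_0$ with $|\omega|=1$. Put $\bar z=M(1-e^{\xi})$ for $\xi\le0$ and $\bar z=-B(1-e^{-\xi})$ for $\xi\ge0$, where $M>\max\{A,\sup\beta(w_0)\}$ and $K,\xi_0$ are large.

By (i), the equation is uniformly parabolic for large $|x|$ on bounded time intervals, so $\nabla z$ also decays exponentially. Let $[g]$ be the average of $g$ over $(t,t+\tau)$. Testing $D_\tau w=\Delta[z]+[f(z)]$ with $D_\tau z=[z]_t$ gives
$$\int_{t_0}^{t_1}\!\!\int D_\tau wD_\tau z+\frac12\|\nabla[z](t_1)\|_2^2=\frac12\|\nabla[z](t_0)\|_2^2+\int_{t_0}^{t_1}\!\!\int[f(z)]D_\tau z .$$
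Let $t_0$ be a Lebesgue point of $\nabla z$. Since $D_\tau wD_\tau z\ge c|D_\tau z|^2$, we get $z_t\in L^2$. Letting $\tau\to0$ gives (iii).
\epf

The next lemma is the reflection argument of Jones \cite{J}. For one-phase free boundaries it appears in \cite{DMW}, and in one dimension in \cite{DLou} and \cite[Theorem 5.1]{LZ}.

\begin{lem}\label{refl}
If $|y|^2-|x|^2\ge2\rho|y-x|$, then $z(y,t)\le z(x,t)$ for $t>0$. This holds in particular when $|y|\ge|x|+2\rho$.
\end{lem}
\bpf
The half-space of points closer to $y$ than to $x$ does not meet $B_\rho$. In it, $w_0=-B/d_2$ lies below its mirror image. The solution and its mirror image agree on the bounding hyperplane, so Lemma \ref{comp} applies.
\epf

\section{The invasion index and travelling waves}

We define the {\bf invasion index}
$$\cR=\frac{\mu_1K_1\sqrt{r_1/d_1}}{\mu_2K_2\sqrt{r_2/d_2}} .$$
Since $6W(A)=r_2B^2/d_2-r_1A^2/d_1$, we have $W\ge0$ on $[-B,\infty)$ if and only if $\cR\le1$. In the rest of this section $\cR>1$.

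Consider the decreasing solutions of
\begin{equation}\label{half}
\Phi''+k\Phi'+f(\Phi)=0,\qquad\Phi(0)=0 .
\end{equation}
We recall two phase plane facts (see \cite{DLou,YL}). For $0\le k<2\sqrt{r_1/d_1}$ there is a unique such solution on $(-\infty,0]$ with $\Phi(-\infty)=A$, and $q_1(k)=-\Phi'(0)>0$ tends to $0$ as $k\to2\sqrt{r_1/d_1}$. For $k\ge0$ there is a unique one on $[0,\infty)$ with $\Phi(\infty)=-B$, and we put $q_2(k)=-\Phi'(0)>0$. Integration gives $q_1(0)/q_2(0)=\cR$.

Let dots denote derivatives under a variation of $k$ and $f$. Differentiating \eqref{half}, multiplying by $e^{k\xi}\Phi'$ and integrating, we find
\begin{equation}\label{var}
q_1\dot q_1=-\int_{-\infty}^0e^{k\xi}(\dot k\Phi'^2+\dot f\Phi'),\qquad
q_2\dot q_2=\int_0^\infty e^{k\xi}(\dot k\Phi'^2+\dot f\Phi').
\end{equation}
So $q_1$ decreases and $q_2$ increases in $k$, and there is a unique $c_*>0$ with
\begin{equation}\label{speed}
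c_*=q_1(c_*/d_1)-q_2(c_*/d_2).
\end{equation}
From now on $\Phi$ is the profile obtained by joining the two corresponding solutions. Then $\Phi(x_1-c_*t)$ solves \eqref{eq}; it is the wave of \cite{CC,YL}. Set
$$I_1=\frac1{|\Phi'(0-)|}\int_{-\infty}^0e^{c_*\xi/d_1}\Phi'^2,\qquad
I_2=\frac1{|\Phi'(0+)|}\int_0^\infty e^{c_*\xi/d_2}\Phi'^2,$$
\begin{equation}\label{kN}
D_*=\frac{I_1+I_2}{1+I_1/d_1+I_2/d_2},\qquad k_N=\frac{(N-1)D_*}{c_*},\qquad h(t)=c_*t-k_N\log t .
\end{equation}

Our barriers are built from perturbed waves. Fix $\theta\in C_c^\infty((0,A))$ with $\theta\ge0$ and $\theta\not\equiv0$.

\begin{lem}\label{family}
For small $p=(\kappa,\delta,\eta)$ there are a speed $c(p)$, smooth in $p$, and a decreasing profile $\Phi(\xi;p)$, which reduce to $c_*$ and $\Phi$ at $p=0$ and satisfy
$$\Phi''+\Big(\frac{c(p)}{d_i}+\kappa\Big)\Phi'+f(\Phi)+\delta+\eta\theta(\Phi)=0,\quad \Phi(0)=0,\quad c(p)=\Phi'(0+)-\Phi'(0-).$$
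Here $i=1$ for $\xi<0$ and $i=2$ for $\xi>0$. Moreover,
$$|\Phi'|+|\Phi''|\le Ce^{-c|\xi|},\qquad|\partial_p\Phi|\le C,\qquad \partial_\kappa c(0)=-D_*,\qquad\partial_\eta c(0)>0 .$$
There is $C_1$ such that, for small $\delta>0$ and $|\kappa|+|\eta|\le\delta/C_1$,
\begin{equation}\label{room}
\Phi(\xi-C_1\delta;\kappa,\delta,\eta)\ge\Phi(\xi)+\frac\delta{C_1},\qquad
\Phi(\xi+C_1\delta;\kappa,-\delta,\eta)\le\Phi(\xi)-\frac\delta{C_1}.
\end{equation}
\end{lem}
\bpf
The two halves of the profile lie on the unstable and stable manifolds of hyperbolic saddles, and they cross $\Phi=0$ transversally. So they depend smoothly on the speed and on $p$. Together with their parameter derivatives, they converge exponentially at infinity.

The matching condition is $c-q_1+q_2=0$. By \eqref{var}, the derivatives of its left side in $c$ and $\kappa$ are $1+I_1/d_1+I_2/d_2$ and $I_1+I_2$, and its derivative in $\eta$ is negative. The implicit function theorem gives $c(p)$ and its derivatives.

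Since $f'(A)<0$ and $f'(-B)<0$, we have $\partial_\delta\Phi\ge c$ for large $|\xi|$. On the remaining bounded interval, $\Phi'\le-c$. These two bounds give \eqref{room} for large $C_1$.
\epf

The next construction follows the idea of Fife and McLeod \cite{FM}. Put $H(R)=R+k_N\log R$. For bounded $b$,
\begin{equation}\label{Hh}
H(h(t)+b)=c_*t+b+k_N\log c_*+o(1)\quad\text{as }t\to\infty .
\end{equation}

\begin{lem}\label{barrier}
There are positive constants $\sigma_0,L_0,\lambda_0,C$ with the following properties. Let $z$ be a solution and $0<\sigma\le\sigma_0$.
\begin{itemize}
\item[\rm(a)] Suppose that $z(x,T)\le\Phi(|x-a|-L)+\sigma$ in $\R^N$, with $L\ge L_0$. Then $z(x,t)\le\Phi(|x-a|-R(t))+o(1)$ uniformly as $t\to\infty$, for a function $R$ with
$$|H(R(t))-H(L)-c_*(t-T)|\le C(\sigma+L^{-1/2}).$$
\item[\rm(b)] Suppose that $z(x,T)\le\Phi(x_1-b)+\sigma$ in $\R^N$. Then for $t\ge T$,
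$$z(x,t)\le\Phi(x_1-b-c_*(t-T)-C\sigma)+C\sigma e^{-\lambda_0(t-T)}.$$
\end{itemize}
The corresponding lower bounds also hold.
\end{lem}
\bpf
(a) Let $\delta_0=C_1(\sigma+2/L)$. Solve $R'=c(p(t))$ with $R(T)=L+2C_1\delta_0$, where
$$p(t)=\Big(\frac{N-1}{R},\ \delta(t),\ 0\Big),\qquad\delta(t)=\delta_0e^{-\lambda_0(t-T)}+R^{-3/2}.$$
Let $\varrho$ be smooth, with $\varrho(x)=|x|$ outside $B_1$ and $0\le\varrho\le1$ in $B_1$. Put $\bar z=\Phi(\varrho(x-a)-R(t);p(t))$. By \eqref{room}, $\bar z\ge z$ at time $T$. The Stefan condition holds with equality. In each phase, for $|x-a|\geq1$,
$$\frac{\bar z_t}{d_i}-\Delta\bar z-f(\bar z)=\delta+\Big(\frac{N-1}R-\frac{N-1}{|x-a|}\Big)\Phi'+\frac{\partial_p\Phi\cdot p'}{d_i}.$$
For $|x-a|<1$, the middle term is replaced by $O(e^{-cR})$. In either case the right side is at least $\delta-CR^{-2}-C\lambda_0\delta_0e^{-\lambda_0(t-T)}$, which is nonnegative if $\lambda_0$ is small and $L_0$ is large. Hence $z\le\bar z$.

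Now $R'\ge c_*/2$, so $p(t)\to0$. Also $R'=c_*-c_*k_N/R+O(\delta)$, so $\frac d{dt}H(R)=c_*+O(\delta)$. Integration gives (a).

For (b), use $\Phi(x_1-R(t);0,\delta(t),0)$ with $\delta(t)=C_1\sigma e^{-\lambda_0(t-T)}$ and $R(T)=b+C_1^2\sigma$. For the lower bounds, change the signs of $\delta$ and of the initial shift.
\epf

\begin{cor}\label{crit}
There is $L_1$ with the following property. If the solution of \eqref{eq}, \eqref{data} satisfies $z(\cdot,T)\ge A-\sigma_0$ in $B_{L_1}$ for some $T\ge0$, then uniformly as $t\to\infty$,
\begin{equation}\label{trap}
\Phi(|x|-h(t)+C)-o(1)\le z(x,t)\le\Phi(|x|-h(t)-C)+o(1).
\end{equation}
\end{cor}
\bpf
Choose $L_1$ with $\Phi(L_1-L_0)\le-B+\sigma_0$. Then $z(x,T)\ge\Phi(|x|-L_0)-\sigma_0$ everywhere. By Theorem \ref{exist}(i), $z(x,T')\le\Phi(|x|-L)+\sigma_0$ for some large $T'$ and $L$. Apply Lemma \ref{barrier}(a) and \eqref{Hh}.
\epf

\section{Regularity of flat interfaces}

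We call a solution {\it classical} in a region if its zero set there is a space-time hypersurface of class $C^{1,\gamma}$ for some $\gamma>0$, $\nabla z$ extends continuously to it from each side, and $V=|\nabla z^+|-|\nabla z^-|$ holds pointwise. In this section we show that solutions close to a wave or to a nondegenerate steady state are classical. The method is improvement of flatness, as in De Silva \cite{DS}. The use of planar profiles with time-dependent slopes is due to De Silva, Forcillo and Savin \cite{DFS}, and the barrier driven by an ordinary differential equation is adapted from Silvestre \cite{S}.

For $\alpha=(\alpha_+,\alpha_-)$ with positive entries, let $P_\alpha(\xi)=\alpha_+\xi^+-\alpha_-\xi^-$.

\begin{defi}
Let $\nu$ be a unit vector, and let $\alpha\in C^1([t_0-r,t_0])$ satisfy $|\alpha_\pm'|\le\varepsilon r^{-2}$. Put $X(t)=x_0-\nu\int_{t_0}^t(\alpha_+-\alpha_-)$. A solution is $(r,\varepsilon)$-flat at $(x_0,t_0)$ with data $(\nu,\alpha)$ if
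$$P_{\alpha(t)}(y\cdot\nu-\varepsilon r)\le z(X(t)+y,t)\le P_{\alpha(t)}(y\cdot\nu+\varepsilon r)$$
in the tube $|y|\le r$, $t_0-r\le t\le t_0$.
\end{defi}

\begin{lem}\label{flat}
Given $M>1$, there are $\vartheta\in(0,1/8)$, $\bar\varepsilon>0$ and $C$ with the following property. Let $z(x_0,t_0)=0$, and let $z$ be $(r,\varepsilon)$-flat at this point, with $\varepsilon\le\bar\varepsilon$, $r\le\varepsilon^2$ and $M^{-1}\le\alpha_\pm\le M$. Then $z$ is $(\vartheta r,\varepsilon/2)$-flat there, with data satisfying $|\tilde\nu-\nu|+\sup|\tilde\alpha-\alpha|\le C\varepsilon$.
\end{lem}
\bpf
We shall choose $\vartheta$ and $C$ in terms of $M$, $N$ and the parameters. It then suffices to take any sequence of such solutions with $\varepsilon\to0$, and to prove the conclusion along a subsequence. We omit the index of the sequence.

Take $\nu=\bfe=(0,\dots,0,1)$ and write $y=(y',y_N)$. Put $\sigma=\alpha_+-\alpha_-$, $t=t_0+r\tau$ and $Z(y,\tau)=z(X(t)+ry,t)/r$. Then $|\partial_\tau\alpha_\pm|\le\varepsilon/r$, and
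\begin{equation}\label{scaled}
(\partial_\tau+\sigma\partial_N)(\chi+rS(Z))=\Delta Z+rf(rZ).
\end{equation}
Define $\varphi$ by $Z=P_\alpha(y_N+\varepsilon\varphi)$, so that $|\varphi|\le1$. Let $d_+=d_1$, $d_-=d_2$ and
$$\cH_\pm=\frac r{d_\pm}(\partial_\tau+\sigma\partial_N)-\Delta .$$
These operators are uniformly parabolic in the fast time $\tau/r$. For bounded $\psi$,
\begin{equation}\label{lin}
\cH_\pm\big(\alpha_\pm(y_N+\varepsilon\psi)\big)=\varepsilon\alpha_\pm\big(\cH_\pm\psi+O(1)\big).
\end{equation}
In particular, $\cH_\pm\varphi=O(1)$ where $\pm Z>0$.

\smallskip
{\it Step 1. Decay of oscillation.} Fix $\lambda\in(0,1/8)$. Let $Q_\lambda=B_\lambda(y_0)\times(\tau_0-\lambda,\tau_0]$, where $y_0\cdot\bfe=0$, $|y_0|\le3/4$ and $-3/4\le\tau_0\le0$. We claim that for small $\varepsilon$,
\begin{equation}\label{osc}
\osc_{Q_{c\lambda}}\varphi\le(1-c)\osc_{Q_\lambda}\varphi+C\lambda ,
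\end{equation}
with $c$ and $C$ independent of $\lambda$.

Dilate $y,\tau,Z$ so that $Q_\lambda$ becomes $B_3\times(-3,0]$. This replaces $r,\varepsilon$ by $\lambda r/3$, $3\varepsilon/\lambda$, for which we keep the same letters. It replaces the $O(1)$ in \eqref{lin} by $O(\lambda^2)$. Let $l$ and $\omega$ be the infimum and the oscillation of $\varphi$. We may assume that $\omega/\lambda$ is large, so that these errors and $|\cH_\pm\varphi|$ are at most $\delta\omega$, for a small constant $\delta$ fixed below.

Put $\hat\varphi=(\varphi-l)/\omega$ and $g(\tau)=\hat\varphi(\bfe/2,\tau-r)$. With constants $c_2\in(0,1)$ and $C_3>1$ to be determined, let $T=1/(4C_3)$ and $\delta=c_2T/256$. Suppose first that $g\ge1/2$ on at least half of $[-T,-T/2]$. Define
$$m(\tau)=4\delta+c_2\int_{-T}^\tau g,\qquad n(\tau)=8\delta+C_3\int_{-T}^\tau m,$$
$$\psi=l+\omega\big(m(1-|y'|^2)-n\big),\qquad D=y_N+\varepsilon\psi,\qquad\underline\varphi=\psi+N\omega m(D^2-2|D|).$$
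The function $\underline Z=P_\alpha(y_N+\varepsilon\underline\varphi)$ has the sign of $D$. Where $D\ne0$, we have $\Delta\underline\varphi=\omega m(2+O(\varepsilon))$, and so $\cH_\pm\underline\varphi\le-4\delta\omega$.

We show that $\varphi>\underline\varphi$ for $|y'|\le2$, $|y_N|\le1$ and $-T\le\tau\le0$. We have $\underline\varphi<l$ if $|y'|\ge1$, if $|y_N|=1$, or if $\tau\le-T+4\delta/c_2$. So a first contact point $(y_*,\tau_*)$ lies outside these sets. The bounds on $\cH_\pm\varphi$ and $\cH_\pm\underline\varphi$ force $D(y_*,\tau_*)=0$.

By the parabolic Harnack inequality, $\hat\varphi\ge cg(\tau_*)-C\delta$ in $B_{1/8}(\bfe/2)\times[\tau_*-r/2,\tau_*]$. Also $\underline\varphi\le l+\omega m$. Up to time $\tau_*$, the function $Z-\underline Z$ is a nonnegative supersolution of $\cH_+$ in $\{D>0\}$. In the fast time, the boundary of this set tends to a fixed plane, and the quantitative Hopf lemma applies with uniform constants. It gives, in a backward neighbourhood of the contact point,
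$$Z\ge\underline Z_1:=\underline Z+\varepsilon\omega\kappa D^+,\qquad\kappa=\big(c_2g(\tau_*)-C_2m(\tau_*)\big)^+ .$$
This determines $c_2$ and $C_2$, independently of $T$ and $\delta$. Take $C_3=C_2+4NM+1$. At the contact point,
\begin{align*}
(\partial_\tau+\sigma\partial_N)D&\le\sigma+\varepsilon\omega(c_2g-C_3m)\\
&<|\nabla D|^2\big(\sigma+\varepsilon\omega[\kappa-2Nm(\alpha_++\alpha_-)]\big),
\end{align*}
because $|\nabla D|^2=1+O(\varepsilon^2\omega^2m^2)$. This is the strict Stefan inequality for $\underline Z_1$. By \eqref{lin}, the inequalities in the two phases are strict as well.

Let $(x_*,t_*)$ be the contact point in the original variables. Regard $\underline Z_1$ as an increasing function of $D$, and replace $D$ by $D+\eta(s^2-|x-x_*|^2-(t_*-t))$. For small $s$ and then small $\eta>0$, we obtain a lower solution in $B_{2s}(x_*)\times(t_*-4s^2,t_*]$. It lies below the solution on the parabolic boundary and is positive at $(x_*,t_*)$, where the solution vanishes. This contradicts Lemma \ref{comp}. Hence $\varphi>\underline\varphi$.

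For $\tau\ge-T/2$ we have $m\ge32\delta$ and $n\le m/2$. So $\hat\varphi\ge8\delta$ when also $|y|\le1/(20N)$, which proves \eqref{osc}. If instead $g\le1/2$ on half of $[-T,-T/2]$, use $1-\hat\varphi$ and reverse the barrier. The only change is that the Hopf lemma is applied to $\overline Z-Z^+$, where $\overline Z$ is the upper barrier. This difference is a supersolution in $\{D>0\}$ because $\cH_+Z^+\le Cr$.

Iterating \eqref{osc} and passing to a subsequence, we find $\gamma\in(0,1)$ and a function $\varphi_0(y',\tau)$ with $\|\varphi_0\|_{C^\gamma}\le C$ such that
\begin{equation}\label{trace}
|\varphi(y,\tau)-\varphi_0(y',\tau)|\le C|y_N|^\gamma+o(1)\qquad(|y|\le3/4,\ -3/4\le\tau\le0).
\end{equation}
Note that $\varphi_0(0,0)=0$.

\smallskip
{\it Step 2. The weak limit.} Let $Y$ and $\bar\alpha_\pm$ be weak-$*$ limits of $(Z-P_\alpha(y_N))/\varepsilon$ and $\alpha_\pm$. Let $\delta_0$ be the Dirac mass in $y_N$. By \eqref{trace}, $(\chi-1_{\{y_N>0\}})/\varepsilon\to\varphi_0\delta_0$, and $Y$ has the traces $\bar\alpha_\pm\varphi_0$ on the two sides of $\{y_N=0\}$. Subtract the identity $\sigma\partial_N1_{\{y_N>0\}}=\Delta P_\alpha(y_N)$ from \eqref{scaled}, and divide by $\varepsilon$. Since $r/\varepsilon\to0$ and $r|\partial_\tau\alpha_\pm|/\varepsilon\le1$, the limit is
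$$\partial_\tau\varphi_0\,\delta_0+(\bar\alpha_+-\bar\alpha_-)\varphi_0\,\delta_0'=\Delta Y+G,\qquad|G|\le C .$$

Let $\phi$ be $\varphi_0$ times a cutoff in $y'$ that equals $1$ for $|y'|\le2/3$. Let $\Pi$ be the Poisson extension of $\phi$ to both half-spaces, and let $\Lambda=(-\Delta_{y'})^{1/2}$. In each half of $B_{2/3}$, the function $Y_1=Y-\bar\alpha_\pm\Pi$ has zero trace and bounded Laplacian. It is therefore $C^{1,\gamma}$ in each half of $B_{5/8}$, uniformly for a.e.\ $\tau$. The coefficients of $\delta_0$ give
$$\partial_\tau\phi+(\bar\alpha_++\bar\alpha_-)\Lambda\phi=\partial_NY_1|_{0+}-\partial_NY_1|_{0-}\in L^\infty_\tau C^\gamma\qquad(|y'|<5/8).$$

Multiply by another cutoff, whose commutator with $\Lambda$ is bounded on $C^\gamma$. Remove the factor $\bar\alpha_++\bar\alpha_-$ by a bi-Lipschitz change of time. For $\gamma'<\gamma$ we have $\|e^{-\tau\Lambda}\|_{C^\gamma\to C^{1,\gamma'}}\le C\tau^{-1+\gamma-\gamma'}$ on bounded time intervals, so Duhamel's formula applies. After decreasing $\gamma$, we conclude that $\varphi_0$ and each half of $Y$ are bounded in $L^\infty_\tau C^{1,\gamma}$ for $|y|\le1/2$, $\tau\ge-1/2$. Moreover,
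\begin{equation}\label{limfb}
\partial_\tau\varphi_0=\partial_NY|_{0+}-\partial_NY|_{0-}\in L^\infty_\tau C^\gamma .
\end{equation}
With $p=\nabla\varphi_0(0,0)$, it follows that
\begin{equation}\label{tay}
|\varphi_0(y',\tau)-\varphi_0(0,\tau)-p\cdot y'|\le C\vartheta^{1+\gamma}\qquad(|y'|\le2\vartheta,\ -\vartheta\le\tau\le0).
\end{equation}
Here and below, $C$ is independent of the small number $\vartheta$.

\smallskip
{\it Step 3. The new profile.} Define
$$\ell_\pm(\tau)=\pm\vartheta^{-3}\int_{-\vartheta^2}^0\big[\varphi(\pm2\vartheta\bfe,\tau+rs)-\varphi(\pm\vartheta\bfe,\tau+rs)\big]ds .$$
Suppose that $\tau\to\tau_*\in[-\vartheta,0]$ along the sequence. By \eqref{trace} and interior estimates, $\varphi(y,\tau+rs)$ has a subsequence converging uniformly for $|y|\le1/2$, $-1\le s\le0$. In each half-ball, the limit solves a heat equation with bounded right side. Its boundary value on $\{y_N=0\}$ is $\varphi_0(\cdot,\tau_*)\in C^{1,\gamma}$, which does not depend on $s$. The boundary $C^{1,\gamma}$ estimate for the heat equation and \eqref{tay} therefore give, for small $\varepsilon$ and all $\tau\in[-\vartheta,0]$,
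\begin{equation}\label{exp}
\begin{gathered}
|\varphi(y,\tau)-\varphi_0(0,\tau)-p\cdot y'-\ell_\pm(\tau)y_N|\le C\vartheta^{1+\gamma}\quad(|y|\le2\vartheta,\ \pm y_N\ge0),\\
|\ell_\pm|\le C,\qquad|\partial_\tau\ell_\pm|\le C\vartheta^{\gamma-2}/r .
\end{gathered}
\end{equation}
Away from the plane, $\varphi$ is uniformly Lipschitz in $y$, and $\alpha$ varies by at most $\varepsilon$ over a $\tau$-interval of length $r$. Hence the weak limit of $\alpha_\pm\ell_\pm$ is $\pm[Y(\pm2\vartheta\bfe,\tau)-Y(\pm\vartheta\bfe,\tau)]/\vartheta$. By \eqref{limfb}, uniformly in $\tau\in[-\vartheta,0]$,
\begin{equation}\label{J}
J(\tau):=\int_0^\tau(\alpha_+\ell_+-\alpha_-\ell_-)=\varphi_0(0,\tau)+O(\vartheta^{1+\gamma}).
\end{equation}

Take $\tilde\alpha_\pm=\alpha_\pm(1+\varepsilon\ell_\pm)$ and $\tilde\nu=(\varepsilon p,1)/|(\varepsilon p,1)|$. In the original time variable, $|\tilde\alpha'_\pm|\le C\vartheta^\gamma\varepsilon(\vartheta r)^{-2}$. The centre of the new tube, $\tilde y=(\tilde X-X)/r$, satisfies $|\tilde y|\le C\varepsilon$ and $\tilde y_N=-\varepsilon J+O(\varepsilon^2)$. For $|y-\tilde y|\le\vartheta$, put $\xi=(y-\tilde y)\cdot\tilde\nu$. Then \eqref{exp} and \eqref{J} give
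$$y_N+\varepsilon\varphi=(1+\varepsilon\ell_\pm)\xi+O(\varepsilon\vartheta^{1+\gamma}+\varepsilon^2)\qquad\text{for }\pm\xi\ge0 .$$
Here we used that $y_N=O(\varepsilon)$ when $y_N$ and $\xi$ have different signs. Thus $Z=P_{\tilde\alpha}(\xi+O(\varepsilon\vartheta^{1+\gamma}+\varepsilon^2))$. It remains to fix $\vartheta$ with $C\vartheta^\gamma\le1/4$.
\epf

\begin{thm}\label{reg}
Let $z_\infty$ be a planar wave $\Phi(x\cdot\omega-c_*t-b)$, or a steady state whose gradient does not vanish on its zero set. Let solutions $z_n$ converge to $z_\infty$ locally uniformly in $\R^N\times\R$. Then in each bounded region $z_n$ is classical for large $n$, and the normal and the velocity of its interface converge uniformly. If $(x_n,t_n)$ tends to a zero of $z_\infty$ and $\pm z_n(x_n,t_n)>0$, then $\nabla z_n(x_n,t_n)$ tends to the corresponding one-sided gradient of $z_\infty$.
\end{thm}
\bpf
Fix a small $\varepsilon$ and put $r=\varepsilon^2$. By Taylor's formula for $z_\infty$, for large $n$ the solution $z_n$ is $(r,\varepsilon)$-flat at each of its zeros $(x_0,t_0)$ in the region. The data are the normal and the slopes of $z_\infty$ at a nearest zero.

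Iterating Lemma \ref{flat} gives data $(\nu_j,\alpha_j)$ at the scales $r_j=\vartheta^jr$, with $\varepsilon_j=2^{-j}\varepsilon$. Write $\vartheta^\gamma=1/2$. The pairs $(\nu_j,\alpha_j(t_0))$ converge to a limit $(\nu,\alpha)$, with error $C\varepsilon_j$. Therefore
\begin{equation}\label{par}
|z_n(x,t)-P_\alpha((x-x_0)\cdot\nu)|\le C\varepsilon_jr_j\qquad(|x-x_0|\le r_j/2,\ 0\le t_0-t\le r_j^2).
\end{equation}
For large $j$, take the largest $i$ with $r_i^2\ge r_j$. On $[t_0-r_j,t_0]$,
$$|\alpha_j(t)-\alpha|\le C\varepsilon_i+|\alpha_i(t)-\alpha_i(t_0)|\le C\varepsilon_i\le C_rr_j^{\gamma/2}.$$
So the zeros in the $j$th tube lie within $C_rr_j^{1+\gamma/2}$ of the plane
$$(x-x_0)\cdot\nu+(\alpha_+-\alpha_-)(t-t_0)=0 .$$

Use local coordinates in which $\nu$ is close to $\bfe$. By induction on $j$, a zero in the first tube with $|x'-x_0'|+|t-t_0|\le cr_j$ lies in the $j$th tube. Also, $z_n$ changes sign across the first tube. Hence the zero set is locally a graph over $(x',t)$. At each point this graph has a backward first order expansion, with a uniform remainder of order $1+\gamma/2$. Comparing the expansions at two points on a common backward box shows that the graph is $C^{1,\gamma/2}$.

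Boundary gradient estimates now show that $\nabla z_n$ is continuous up to the graph from each side. By \eqref{par}, its boundary values are $\alpha_\pm\nu$. The velocity is $\alpha_+-\alpha_-$, so the Stefan condition holds. At small distance $d$ from the graph, \eqref{par} at the nearest zero and interior estimates give $|\nabla z_n-\alpha_\pm\nu|\le C(\varepsilon+d)$. Finally, $(\nu,\alpha)$ is within $C\varepsilon$ of the data of $z_\infty$, and $\varepsilon$ is arbitrary.
\epf

\section{The scenarios of vanishing and transition}

\begin{defi}
A ground state is a solution $U>-B$ of $\Delta U+f(U)=0$ in $\R^N$ that tends to $-B$ at infinity. As $t\to\infty$, the invader is {\bf vanishing} if $z\to-B$ uniformly, in {\bf transition} if $z$ converges uniformly to a ground state, and {\bf spreading} if $z\to A$ locally uniformly.
\end{defi}

Vanishing implies that $u\equiv0$ after a finite time. We first describe the ground states.

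\begin{lem}\label{ground}
If $\cR\le1$, there is no ground state. If $\cR>1$, there is at most one up to translation. It is radial, satisfies $U'<0$ away from its centre, and vanishes on a sphere of some radius $R_*$. The operator $\cL=\Delta+f'(U)$ on $L^2(\R^N)$ has a positive principal eigenvalue, and its kernel is spanned by the $\partial_iU$.
\end{lem}
\bpf
The function $f$ is locally Lipschitz and decreases near $-B$. So the moving plane theorem \cite{LN,SZ} shows that $U$ is radial with $U'<0$. At the centre $f(U)>0$, so $0<U(0)<A$. The quantity $U'^2/2-W(U)$ decreases strictly to $0$. Hence $W(U(0))<0$, which forces $\cR>1$.

Let $U_1,U_2$ be ground states, translated so that the ball $\{U_1>0\}$ is contained in $\{U_2>0\}$ and touches its boundary. Recall the comparison principle for positive solutions of the logistic equation, which follows by sliding a constant multiple of one solution. It gives $U_1\le U_2$ in the smaller ball. It also gives $-U_2\le-U_1$ outside the larger ball, where both functions tend to $B$ at infinity. Between the balls, $U_1\le0\le U_2$. So $U_1\le U_2$ everywhere, with equality at the touching point, and the strong maximum principle gives $U_1\equiv U_2$.

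The essential spectrum of $\cL$ is $(-\infty,f'(-B)]$, and the sign-changing functions $\partial_iU$ lie in its kernel. Hence the principal eigenvalue is positive. On spherical harmonics of degree one, $-U'>0$ is the principal eigenfunction. So degree one contributes only the $\partial_iU$ to the kernel, and higher degrees contribute nothing.

Let $\phi$ be radial, with $\cL\phi=0$ and $\phi(R_*)\ge0$. A component $O$ of $\{\phi<0\}$ does not meet $\{U=0\}$, and direct calculation gives $\cL|U|<0$ off this sphere. Then
$$0<\int_O\phi\,\cL|U|=-\int_{\partial O}|U|\,\partial_\nu\phi\le0,$$
which is absurd. So $\phi\ge0$. As $\phi$ is orthogonal to the positive principal eigenfunction, $\phi=0$.
\epf

\begin{thm}\label{tri}
Assume \eqref{data}. If $\cR\le1$, vanishing happens. If $\cR>1$, exactly one of vanishing, transition and spreading happens. A transition solution is classical for all large $t$.
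\end{thm}
\bpf
Assume that $\cR\le1$, or that $\cR>1$ and spreading does not happen.

{\it Step 1. Confinement.} We first show that $\int W(z)^-dx\le C$ for $t\ge1$. This is trivial if $\cR\le1$. If $\cR>1$, choose $z_1\in(0,A)$ with $W>0$ on $(-B,z_1]$. Suppose that $z(y_n,t_n)>z_1$ with $|y_n|\to\infty$. Then $t_n\to\infty$ by Theorem \ref{exist}(i). By Lemma \ref{refl}, a limit of $z(x,t_n+t)$ is at least $z_1$ everywhere at $t=0$. It therefore lies above a spatially constant solution that tends to $A$. So Corollary \ref{crit} applies to $z$ and gives spreading, a contradiction. Hence $z\le z_1$ outside a fixed ball, and the bound follows.

Now \eqref{energy} yields
\begin{equation}\label{bounds}
\inf_{t\geq1}E(t)>-\infty,\qquad\sup_{t\ge1}\int W(z)^+dx<\infty,\qquad\int_1^\infty\!\!\int z_t^2<\infty .
\end{equation}
Let $\eta>0$ be small, and suppose that $z(y,t)\ge-B+2\eta$ with $t\ge1$ and $|y|>2\rho$. By Lemma \ref{refl}, the same inequality holds on the sphere of radius $|y|-2\rho$. By uniform continuity, every ray from the origin contains, beyond this sphere, a segment of length $c(\eta)$ on which $\eta\le z+B\le2\eta$. Then \eqref{bounds} gives $(|y|-2\rho)^{N-1}\le C(\eta)$.

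Since $N\ge2$, it follows that $z\to-B$ as $|x|\to\infty$, uniformly in $t\ge1$. As $f'(-B)<0$, comparison outside a large ball gives
\begin{equation}\label{decay}
0\le z+B\le Ce^{-c|x|}\qquad(t\ge1).
\end{equation}

{\it Step 2. The limit set.} Let $t_n\to\infty$. By \eqref{bounds}, any limit $Z$ of $z(x,t_n+t)$ is independent of $t$. The limiting enthalpy is bounded and has the constant time derivative $\Delta Z+f(Z)$, so this derivative is zero. By \eqref{decay} and the strong maximum principle, $Z$ is $-B$ or a ground state, and the convergence is uniform in $x$.

If $-B$ is a limit, then $z\le-B/2$ at some time, and comparison with a spatially constant solution gives vanishing. By Lemma \ref{ground}, this settles the case $\cR\le1$. In the remaining case, every limit is a translate $U_a=U(\cdot-a)$ of the ground state.

{\it Step 3. The centre converges.} We use an argument of {\L}ojasiewicz--Simon type. By Theorem \ref{reg}, $z$ is classical for large $t$. On each late time interval of length two, the interface is a radial graph $R(\omega,t)$ about a fixed centre, with a uniform Lipschitz constant. In a shell of fixed width around it, the radial derivative of $z$ is at most $-c$.

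Between the interfaces at times $t$ and $t+\tau$ we therefore have $|D_\tau z|\ge c|D_\tau R|$. Together with the trace inequality on Lipschitz graphs, this gives
$$\|D_\tau\chi\|_{H^{-1}}^2\le C\|D_\tau R\|_{L^2(S^{N-1})}^2\le C\int D_\tau\chi\,D_\tau z .$$
Also $|D_\tau S(z)|^2\le CD_\tau S(z)D_\tau z$. So \eqref{energy} implies, for a.e.\ large $t_0$ and all $t_1>t_0$,
\begin{equation}\label{diss}
E(t_1)+c\int_{t_0}^{t_1}\|w_t\|_{H^{-1}}^2\le E(t_0).
\end{equation}

Choose $a=a(t)$ to minimize $\|z-U_a\|_2$, and put $\zeta=z-U_a$. Then $\zeta\to0$ uniformly, and $\zeta$ is orthogonal to each $\partial_iU_a$. We have $w_t=\Delta\zeta+f'(U_a)\zeta+q\zeta$. Here $q$ is bounded, and it tends to zero uniformly outside any neighbourhood of $\{U_a=0\}$. By Sobolev's inequality, $\|q\zeta\|_2=o(1)\|\zeta\|_{H^1}$. Lemma \ref{ground} then gives $\|\zeta\|_{H^1}\le C\|w_t\|_{H^{-1}}$. Writing $E_*$ for the energy of $U$, we get for a.e.\ large $t$
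$$|E(t)-E_*|\le C\|\zeta\|_{H^1}^2\le C\|w_t\|_{H^{-1}}^2 .$$
The function $I(t)=\int_t^\infty\|w_t\|_{H^{-1}}^2$ is finite by \eqref{bounds} and \eqref{diss}. So $E\to E_*$ along a sequence of times, and $cI\le E-E_*\le-CI'$ a.e. Thus $I$ decays exponentially, and $\|w_t\|_{H^{-1}}$ is integrable at infinity. Hence $w(\cdot,t)$ converges in distributions, and there is only one limit $U_a$.
\epf

The next result shows that transition is a sharp threshold between the other two scenarios.

\begin{thm}\label{sharp}
Let $\cR>1$. Two distinct ordered data satisfying \eqref{data} cannot both lead to transition.

Let $w_0^\sigma$, $0\le\sigma\le1$, be distinct data satisfying \eqref{data}, nondecreasing and $L^1_{loc}$-continuous in $\sigma$. Suppose that vanishing happens for $\sigma=0$ and spreading for $\sigma=1$. Then there is $\sigma_*\in(0,1)$ such that vanishing happens for $\sigma<\sigma_*$, transition for $\sigma=\sigma_*$, and spreading for $\sigma>\sigma_*$. Such families exist, and so does the ground state.
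\end{thm}
\bpf
Let $w\le\tilde w$ be transition solutions with different data. Their limits are ordered translates of one ground state, so they are the same function $U$. Put $m=\tilde w-w\geq0$. Since $\frac d{dt}\int m\ge-C\int m$, we have $\int m>0$ at all times.

For a large constant $C$, let $q_\varepsilon=f'(U)-\varepsilon-C1_{\{|U|<\varepsilon\}}$. If $\varepsilon$ is small, $\Delta+q_\varepsilon$ still has a principal eigenvalue $\lambda>0$, with a positive, exponentially decaying eigenfunction $\psi$. For large $t$ we have $f(\tilde z)-f(z)\ge q_\varepsilon(\tilde z-z)$, and therefore
$$\frac d{dt}\int m\psi\ge\lambda\int(\tilde z-z)\psi\ge0 .$$
But $m\to0$ off the sphere $\{U=0\}$, so $\int m\psi\to0$. This is a contradiction.

By Theorem \ref{exist} and uniqueness, $z^\sigma(\cdot,T)$ is continuous in $\sigma$ in the uniform norm, for each $T>0$. Vanishing is equivalent to $\sup z(\cdot,T)<0$ for some $T>0$. Spreading is equivalent to $z(\cdot,T)>A-\sigma_0$ on $\overline{B}_{L_1}$ for some $T>0$. By comparison, the corresponding sets of parameters are therefore disjoint, relatively open intervals. Their complement is nonempty. By Theorem \ref{tri} and the first part, it is a single point.

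An example of such a family is $w_0^\sigma=-B/d_2+\sigma(1+A/d_1+B/d_2)1_{B_{L_1}}$.
\epf

\section{The scenario of spreading}

In this section $\cR>1$. We first identify the possible limits of the solution near its front. The proof uses the Harnack inequality only inside the positive phase, so it needs no regularity of the interface.

\begin{lem}\label{liou}
Let $Z(x_1,t)$ be a solution for all $t\in\R$ that lies between two translates of $\Phi(x_1-c_*t)$. Then $Z$ is such a translate.
\end{lem}
\bpf
Put $\xi=x_1-c_*t$. Take the largest $b_-$ and the smallest $b_+$ such that $\Phi(\xi-b_-)\le Z\le\Phi(\xi-b_+)$ everywhere, and suppose that $b_-<b_+$.

In $\{\xi<b_-\}$ all three functions are positive. There, the two gaps between them are nonnegative solutions of linear parabolic equations with bounded coefficients. At $\xi_0=b_--3$ their sum is a positive constant. So one gap is bounded away from zero at $\xi_0$ along a sequence $t_n\to-\infty$. We treat the upper gap; the other case is symmetric. Put $s_n=t_n+1$. By the Harnack inequality, for every $T>0$ there is $m_T>0$, independent of $n$, with
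\begin{equation}\label{gap}
\Phi(\xi-b_+)-Z\ge m_T\qquad(|\xi-\xi_0|\le2,\ s_n\le t\le s_n+T).
\end{equation}

In Lemma \ref{family}, choose $\theta$ supported in $\{\Phi(\xi-b_+):|\xi-\xi_0|<1\}$. For small $\eta>0$, let $\delta(t)=C_1\eta e^{-\lambda_0(t-s_n)}$ and
$$\bar Z=\Phi(x_1-X(t);0,\delta(t),-\eta),\qquad X'=c(0,\delta,-\eta),\qquad X(s_n)=c_*s_n+b_++C_1^2\eta .$$
By \eqref{room}, $\bar Z\ge Z$ at time $s_n$. The Stefan condition holds with equality. As in Lemma \ref{barrier}, in each phase
$$\bar Z_t/d_i-\Delta\bar Z-f(\bar Z)\ge-\eta\theta(\bar Z).$$
On $[s_n,s_n+T]$ we have $|\bar Z-\Phi(\xi-b_+)|\le C(1+T)\eta$. Take $\eta$ small, depending on $T$. Then \eqref{gap} gives $\bar Z-Z\ge m_T/2$ wherever $\theta(\bar Z)\ne0$, and so $\eta\theta(\bar Z)\le|\bar Z-Z|$. Lemma \ref{comp} yields $Z\le\bar Z$ on this interval.

Since $\partial_\eta c(0)>0$, at time $s_n+T$ we obtain
$$Z\le\Phi\big(\xi-b_++(cT-C)\eta\big)+C\eta ,$$
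with $c$ and $C$ independent of $T$, $\eta$ and $n$. Fix $T$ large, and then $\eta$ small. Lemma \ref{barrier}(b) gives
$$Z\le\Phi(\xi-b_++\eta)+C\eta e^{-\lambda_0(t-s_n-T)}\qquad(t\geq s_n+T).$$
Letting $n\to\infty$ contradicts the minimality of $b_+$.
\epf

\begin{thm}\label{spread}
Assume \eqref{data}, and suppose that spreading happens. Then for all large $t$ the solution is classical, and its interface is a radial graph $|x|=R(x/|x|,t)$, with $u>0$ inside and $v>0$ outside. There is a function $s$ on $S^{N-1}$, with $|s(\omega)-s(\omega')|\le\rho|\omega-\omega'|$, such that as $t\to\infty$,
$$R(\omega,t)=c_*t-k_N\log t+s(\omega)+o(1),\qquad V\to c_*$$
uniformly in $\omega$, and
$$\sup_{x\ne0}\Big|z(x,t)-\Phi\Big(|x|-c_*t+k_N\log t-s\Big(\frac x{|x|}\Big)\Big)\Big|\to0 .$$
The constants $c_*$ and $k_N$ are given by \eqref{speed} and \eqref{kN}.
\end{thm}
\bpf
{\it Step 1. The profile.} By Corollary \ref{crit}, \eqref{trap} holds. So for large $t$, the zeros of $z$ lie in a shell of bounded width about $|x|=h(t)$. Let $t_n\to\infty$ and $\omega_n\to\omega$, and let $Z$ be a limit of $z(x+h(t_n)\omega_n,t_n+t)$.

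If $(y-x)\cdot\omega>0$, Lemma \ref{refl} applies to the translated points for large $n$, and gives $Z(y,t)\le Z(x,t)$. By continuity, $Z$ depends only on $x\cdot\omega$ and $t$. By \eqref{trap} and Lemma \ref{liou}, $Z=\Phi(x\cdot\omega-c_*t-b)$ for some $b$.

The sequences were arbitrary. So Theorem \ref{reg} shows that $z$ is classical for large $t$, that $V\to c_*$, and that the outer normal approaches $x/|x|$. Each ray from the origin therefore meets the interface exactly once, at a radius $R(\omega,t)$. Along the above sequence, $R(\omega_n,t_n)-h(t_n)\to b$. Using \eqref{trap} away from the interface, we conclude that
\begin{equation}\label{profile}
\sup_{x\ne0}|z(x,t)-\Phi(|x|-R(x/|x|,t))|\to0 .
\end{equation}

{\it Step 2. The Lipschitz bound.} Let $R=R(\omega,t)<R'=R(\omega',t)$. Then $R'^2-R^2\le2\rho|R'\omega'-R\omega|$. Otherwise Lemma \ref{refl} would fail for a point just inside the interface near $R'\omega'$ and a point just outside it near $R\omega$. Since $|R'\omega'-R\omega|\le R'-R+R|\omega-\omega'|$, we get
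\begin{equation}\label{lip}
|R(\omega,t)-R(\omega',t)|\le(\rho+o(1))|\omega-\omega'| .
\end{equation}

{\it Step 3. The shift converges.} Put $b(\omega,t)=R(\omega,t)-h(t)$, which is bounded. Fix $\omega_0$ and $\varepsilon>0$. Choose $M$ so large that
$$2\rho|\omega-\omega_0|\le\varepsilon+M(1-\omega\cdot\omega_0)\qquad\text{for all }\omega\in S^{N-1}.$$
We compare with a spherical front centred at $a=-M\omega_0$. For large $T$, let $L=R(\omega_0,T)+M+\varepsilon$. By \eqref{lip}, $R(\omega,T)+M\omega\cdot\omega_0\le L$. Also $|r\omega-a|=r+M\omega\cdot\omega_0+O(M^2/r)$ as $r\to\infty$. So \eqref{profile} gives
$$z(x,T)\le\Phi(|x-a|-L)+\sigma_T,\qquad\sigma_T\to0\ \text{ as }T\to\infty .$$
Apply Lemma \ref{barrier}(a), and evaluate the bound at the zero $x=R(\omega_0,t)\omega_0$, where $|x-a|=|x|+M$. With \eqref{Hh}, this yields
$$\limsup_{t\to\infty}b(\omega_0,t)\le b(\omega_0,T)+\varepsilon+o(1)\qquad\text{as }T\to\infty .$$
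Take the lower limit in $T$ and let $\varepsilon\to0$. It follows that $b(\omega_0,t)$ has a limit $s(\omega_0)$. By \eqref{lip}, the convergence is uniform and $s$ is $\rho$-Lipschitz. The last assertion follows from \eqref{profile}.
\epf

\section{Thresholds and spreading speeds}

Theorems \ref{tri}, \ref{sharp} and \ref{spread} give the long-time behaviour of every solution of \eqref{model} under \eqref{data}. In each of the three scenarios, singularities of the interface are confined to a bounded time interval. We close by comparing the results with the one-phase model.

In the one-phase model, the invader spreads as soon as its range contains a ball whose principal Dirichlet eigenvalue is at most $r_1/d_1$ \cite{DL,DMW}. With a resident, no criterion in terms of the range alone is sufficient. If $\cR\le1$, every localized introduction fails, however large it is. This includes the balanced case $\cR=1$, in which a flat interface can stand still. If $\cR>1$, the ground state takes the place of the critical ball. Since it is a positive solution of the logistic equation in a ball of radius $R_*$, that radius is strictly larger than the one-phase critical radius.

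The resident also slows the front. The one-phase speed solves $c=q_1(c/d_1)$, so by \eqref{speed} it is strictly larger than $c_*$. The number $D_*$ in \eqref{kN} is the loss of speed per unit mean curvature, and it contains one contribution from each species. Deleting the resident's terms $q_2$ and $I_2$ gives back the one-phase logarithmic coefficient of \cite{DMZ}.

We have not studied higher regularity of the interface or of the shift $s$. Heterogeneous environments, in which Lemma \ref{refl} is not available, would require a different argument.

\end{document}
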